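\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{majorclaim}[theorem]{Major Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\Cohen}{\mathrm{Cohen}}
\newcommand{\eend}{\mathrm{end}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\rest}{{\restriction}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\tge}{\trianglerighteq}
\newcommand{\tto}{\twoheadrightarrow}
\newcommand{\cat}{{}^\frown}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent$(*)_{#1}$\ }

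\begin{document}
\title{Sharp partition theorems for expanded trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah proved that adding many Cohen subsets of $\kappa$ yields an end-homogeneous partition theorem for binary trees of height $\kappa^+$ with well ordered levels. We show that, for exponent $m$ and $\kappa$ colours, $\beth_{m-1}(\kappa)^+$ Cohen subsets suffice. For $m\ge2$ this is optimal over a model of GCH.

We then give a cofinality preserving extension in which trees satisfy the Erd\H os--Rado theorem with exactly the cardinals needed for sets, and in which every weakly compact cardinal of the ground model satisfies the tree theorem with no loss of height. It follows that the Halpern--L\"auchli theorem at a measurable cardinal is equiconsistent with one measurable cardinal. This answers a question of Dobrinen and Hathaway.
\end{abstract}
\maketitle
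\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip
\noindent \S0\quad Introduction

\noindent \S1\quad Partition Theorems

\noindent \S1A\quad The definitions
\begin{quote}[We define the partition relations and a property $\Pr_m$ of sets of branches, and prove the lower bound.]\end{quote}
\noindent \S1B\quad From branches to trees
\begin{quote}[In ZFC, $\Pr_m$ gives homogeneous embeddings.]\end{quote}
\noindent \S1C\quad Adding Cohen subsets
\begin{quote}[We force $\Pr_m$ with the optimal number of Cohen subsets.]\end{quote}
\noindent \S1D\quad The global model
\begin{quote}[We get the exact Erd\H os--Rado heights and the weakly compact case.]\end{quote}

\section{Introduction}

\subsection{Background and Results}\

The theorems of Halpern--L\"auchli \cite{HL} and Milliken \cite{Mi} are the versions of Ramsey's theorem for trees of height $\omega$. For uncountable height, a colouring can use a well ordering of each level, so this ordering is made part of the structure. Shelah \cite{Sh288} proved a theorem for such expanded trees of height $\kappa$, assuming that $\kappa$ stays measurable after many Cohen subsets of $\kappa$ are added. D\v zamonja, Larson and Mitchell \cite{DLM} extended it to antichains, and Zhang \cite{Zh} proved a tail cone version. Dobrinen and Hathaway \cite{DH} obtained the product version $\HL(d,\sigma,\kappa)$ at a measurable $\kappa$ from a $(\kappa+d)$-strong cardinal. They asked for its consistency strength \cite[Question 1.2]{DH} and conjectured that their bound is exact.

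In \cite{Sh} Shelah removes the large cardinals by letting the height drop, as in the Erd\H os--Rado theorem. To compare results, write $\lambda\tto(\kappa)^n_\sigma$ for the following statement. Whenever the finite subtrees with at most $n$ levels of an expansion of ${}^{\lambda>}2$ are coloured with $\sigma$ colours, every expanded tree of height $\le\kappa$ with levels of size $<\kappa$ has a copy on which the colour depends only on the similarity type. The superscript $\eend(1,m)$ indicates the end-homogeneous version for at most $m$ top nodes. Precise definitions are in \ref{arrow}.

The main theorem of \cite{Sh}, Major Claim 1.13 there, assumes $\kappa=\kappa^{<\kappa}$, $\aleph_0\le\sigma<\kappa$ and $\lambda\to(\kappa^+)^{m(*)}_{2^\kappa}$, where $m(*)=2m$ suffices. It concludes that $\Cohen(\kappa,\lambda)$ forces end-homogeneous embeddings of trees of height $\kappa$ into trees of height $\kappa^+$. Under GCH this uses $\lambda=\kappa^{+(2m+1)}$. Conclusion 1.16 there gives a model in which a target of height $\theta$ can be handled by a tree of height $\theta^{+n}$, for an unspecified $n$. We prove the following.

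\begin{enumerate}
\item[(A)] If $\kappa=\kappa^{<\kappa}$ and $\lambda\ge\beth_{m-1}(\kappa)^+$, then $\Cohen(\kappa,\lambda)$ forces $\kappa^+\tto(\kappa)^{\eend(1,m)}_\kappa$. Under GCH and for $m\ge2$, it forces this if and only if $\lambda\ge\kappa^{+m}$. See \ref{local}.
\item[(B)] Every model of GCH has a cofinality preserving extension in which $2^\mu<\mu^{+\omega}$ for all infinite $\mu$, and
\[\lambda\tto(\theta^+)^n_\theta\iff\lambda\to(\theta^+)^n_\theta\]
for all $\lambda$, all $n\ge2$ and all $\theta=\theta^{<\theta}$ which are not weakly compact. See \ref{global}.
\item[(C)] In the same extension, every weakly compact $\kappa$ of the ground model satisfies $\kappa\tto(\kappa)^n_\sigma$ and $\HL(d,\sigma,\kappa)$ for all finite $n,d$ and all $\sigma<\kappa$. Measurable cardinals are preserved. This determines the consistency strengths, and refutes the conjecture of \cite{DH} for $d\ge2$. See \ref{global} and \ref{strength}.
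\end{enumerate}

The method descends from Harrington's proof of the Halpern--L\"auchli theorem. Colouring generic branches through a small subtree, and then reflecting into that subtree, is the idea of \cite{Sh}. Separating the forcing from the tree argument by a principle about branches follows Lambie-Hanson and Zucker \cite{LZ}. They obtain monochromatic somewhere dense grids from $\beth_{d-1}^+$ Cohen reals, with a matching lower bound under GCH, and our \ref{lower} is the same kind of bound. Exponent $d$ in place of $2d$ also appears in \cite{DH}.

Those two results concern one colouring of a product. End-homogeneity needs $\kappa$ colourings at once, with each branch occurring in every coordinate. The systems of models of size $\kappa$ used for this in \cite{Sh289,Sh288,Zh,Sh} require a larger $\lambda$. We replace them by Claim \ref{canon}, a relative of Baumgartner's canonical partition relations \cite{Ba} and of Lambie-Hanson's $\Delta$-systems \cite{LH}. For (C) we force only below $\kappa$, and reflect a supposed counterexample to a cardinal where $\Pr_m$ holds. A sequel treating weakly compact cardinals is announced in \cite{Sh}; we have not seen it.

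\subsection{Preliminaries}\

\begin{notation}
1) $\eta\tle\nu$ means that $\eta$ is an initial segment of $\nu$, and $\lg(\eta)$ is the length of $\eta$. For tuples of nodes of equal length, $\tle$ and comparability are meant coordinatewise.

2) If $u$ is a set of ordinals, $u(k)$ is its $k$-th element and $u[w]=\{u(k):k\in w\}$. If $\bar t$ is a sequence, $\bar t[a]$ is the subsequence with indices in $a$.

3) $\beth_0(\kappa)=\kappa$ and $\beth_{l+1}(\kappa)=2^{\beth_l(\kappa)}$. A cardinal $\kappa=\kappa^{<\kappa}$ is infinite and may be $\aleph_0$. Weakly compact cardinals are uncountable. $\chi$ is always a large enough regular cardinal.

4) $\Cohen(\kappa,\lambda)$ consists of the partial functions from $\lambda\times\kappa$ to $\kappa$ of size $<\kappa$. \emph{Column $\alpha$} of $p$ is the partial function $\zeta\mapsto p(\alpha,\zeta)$. The generic columns are $x_\alpha\in{}^\kappa\kappa$ for $\alpha<\lambda$.
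\end{notation}

\begin{fact}\label{facts}
Let $\theta$ be infinite.

1) For $2\le n<\omega$, $\lambda\to(\theta^+)^n_\theta$ iff $\lambda>\beth_{n-1}(\theta)$. See \cite{EHMR}.

2) (Kuratowski, see \cite{EHMR}.) If $1\le m<\omega$ and $|Z|<\theta^{+m}$, there is $F\colon[Z]^{m-1}\to[Z]^{\le\theta}$ such that each $u\in[Z]^m$ has a member $z\in F(u\setminus\{z\})$.

3) An uncountable $\kappa$ is weakly compact iff $\kappa\to(\kappa)^2_2$ iff $\kappa$ is $\Pi^1_1$-indescribable. See \cite{Ka}.
\end{fact}

For the standard theory of Easton support iterations we refer to \cite{Cu}.

\section{Partition Theorems}

\subsection{The definitions}\

\begin{definition}
1) An \emph{expanded tree} is a non-empty set $T$ of $0$--$1$ sequences of ordinal length, closed under initial segments, together with a well ordering $<^*$ in which shorter sequences come first. It is \emph{$\kappa$-small} if its height is $\le\kappa$ and its levels have size $<\kappa$.

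2) An \emph{embedding} is a $<^*$-increasing map $h$ between expanded trees such that $\lg(\eta)=\lg(\nu)$ iff $\lg(h(\eta))=\lg(h(\nu))$, and $\eta\cat\langle\ell\rangle\tle\nu$ implies $h(\eta)\cat\langle\ell\rangle\tle h(\nu)$. Such a map preserves meets.

3) A \emph{configuration} is a finite non-empty $A\subseteq T$ which is closed under meets and contains $\eta\rest\lg(\nu)$ whenever $\eta,\nu\in A$ and $\lg(\nu)\le\lg(\eta)$. Let $\tp(A)$ be its highest level and $A^-=A\setminus\tp(A)$.

4) Two configurations are \emph{similar} if there is a $<^*$-increasing bijection between them which preserves, in both directions, equality of levels and the relations $\eta\cat\langle\ell\rangle\tle\nu$.
\end{definition}

These are the $\subseteq_{\rm fl}$-embeddings and the members of ${\rm eseq}(T)$ of \cite{Sh}, written concretely. An embedding sends each configuration to a similar one. A configuration with $n$ levels has at most $2^{n-1}$ top nodes, so there are finitely many similarity types with $n$ levels.

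\begin{definition}\label{arrow}
Let $1\le n,m<\omega$.

1) $T_2\to(T_1)^{[n]}_\sigma$ means: for every $c\colon[T_2]^{<\omega}\to\sigma$ there is an embedding $h\colon T_1\to T_2$ such that $c(h[A])=c(h[B])$ for all similar configurations $A,B\subseteq T_1$ with at most $n$ levels.

2) $T_2\to(T_1)^{\eend(1,m)}_\sigma$ is defined in the same way, but for all similar $A,B$ with $A^-=B^-$ and $|\tp(A)|\le m$. We then call $h$ \emph{$m$-end-homogeneous} for $c$.

3) $\lambda\tto(\kappa)^n_\sigma$ means that $T_2\to(T_1)^{[n]}_\sigma$ for every expansion $T_2$ of ${}^{\lambda>}2$ and every $\kappa$-small $T_1$. Likewise for $\lambda\tto(\kappa)^{\eend(1,m)}_\sigma$.
\end{definition}

\begin{remark}\label{easy}
1) $\lambda\tto(\kappa)^n_\sigma$ implies $\lambda\to(\kappa)^n_\sigma$. Colour a configuration by its set of levels, and let $T_1$ consist of the constantly zero sequences of length $<\kappa$.

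2) In \cite{Sh} the exponent $n$ counts nodes, so our relation with $n$ levels implies the one there. The colourings in \cite[1.13]{Sh} may also depend on an auxiliary linear order of the top level. For infinite $\sigma$ these finitely many values can be coded by one colour.
\end{remark}

\begin{claim}\label{step}
Let $\sigma$ be infinite. If $T_3\to(T_2)^{\eend(1,2^n)}_\sigma$ and $T_2\to(T_1)^{[n]}_\sigma$, then $T_3\to(T_1)^{[n+1]}_\sigma$.
\end{claim}

\begin{proof}
Given $c$, take a $2^n$-end-homogeneous $h_2\colon T_2\to T_3$. For a configuration $B\subseteq T_2$ with at most $n$ levels, let $c'(B)$ be the finite function sending the similarity type of $A$ to $c(h_2[A])$, for the configurations $A\subseteq T_2$ with $A^-=B$. Take $h_1\colon T_1\to T_2$ homogeneous for $c'$. Then $h_2\circ h_1$ is as required. (Configurations with one level are singletons, and $h_2$ already gives them one colour.)
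\end{proof}

\begin{claim}\label{lower}
If $\sigma$ is infinite, $|T_2|<\sigma^{+m}$ and ${}^{\omega>}2\subseteq T_1$, then $T_2\to(T_1)^{\eend(1,m)}_\sigma$ fails. If $m=4$, then $T_2\to(T_1)^{[3]}_\sigma$ fails too.
\end{claim}

\begin{proof}
Take $F$ from \ref{facts}(2) for $Z=T_2$, and enumerate each of its values in type $\le\sigma$. Colour a configuration with $m$ top nodes by a pair $(l,\xi)$ such that its $l$-th top node is the $\xi$-th member of the value of $F$ on the other top nodes.

Choose $r$ with $m\le2^{r+1}$ (take $r=1$ if $m=4$), and choose $m$ nodes of length $r+1$. Fix a finite level of $T_1$ on which each of the $m$ cones above these nodes has more than $m$ members. Run through this level in the order $<^*$. As soon as two members of one cone have appeared, keep this pair, discard that cone, and start counting afresh. Each round uses at most one member of every other cone. So we obtain pairs $P_0<^*\dots<^*P_{m-1}$ from distinct cones.

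The configurations ${}^{r\ge}2\cup\{z_l:l<m\}$ with $z_l\in P_l$ are all similar, have $r+2$ levels, and have the same lower part. If the image of one of them under an embedding has colour $(l,\xi)$, then changing only $z_l$ changes the colour.
\end{proof}

\begin{definition}\label{pr}
Let $\kappa=\kappa^{<\kappa}$ and $X\subseteq{}^\kappa\kappa$. Then $\Pr_m(X)$ means the following. For every well ordering $\prec$ of $X$ and all functions $c_i\colon X^{k_i}\to\kappa$ ($i<\kappa$, $1\le k_i\le m$), there are $s_*\in{}^{\kappa>}\kappa$ and a set $\Phi$ such that:
\begin{enumerate}
\item[(a)] the members of $\Phi$ are triples $(i,\bar s,\xi)$, where $i,\xi<\kappa$ and $\bar s$ is a $k_i$-tuple of nodes of ${}^{\kappa>}\kappa$ extending $s_*$;
\item[(b)] for each $i$ and each such tuple $\bar s$ there is $(i,\bar s',\xi)\in\Phi$ with $\bar s\tle\bar s'$;
\item[(c)] if $\Phi_0\in[\Phi]^{<\kappa}$, $\gamma<\kappa$, and $\bar t=\langle t_j:j<\gamma\rangle$ is a sequence of nodes extending $s_*$, then there is a $\prec$-increasing $\bar y=\langle y_j:j<\gamma\rangle$ in $X$ with $t_j\tle y_j$ such that
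\[(i,\bar s,\xi)\in\Phi_0,\ a\in[\gamma]^{k_i},\ \bar s\tle\bar t[a]\quad\Longrightarrow\quad c_i(\bar y[a])=\xi.\]
\end{enumerate}
\end{definition}

The property passes to supersets of $X$ and to smaller $m$.

\subsection{From branches to trees}\

Throughout this subsection $\kappa=\kappa^{<\kappa}$.

\begin{definition}
A set $S$ of sequences is \emph{$\kappa$-suitable} if:
\begin{enumerate}
\item[(a)] $|S|=\kappa$, $\emptyset\in S$, and $S$ is closed under unions of chains of size $<\kappa$;
\item[(b)] $\delta_S=\sup\{\lg(\eta):\eta\in S\}$ has cofinality $\kappa$;
\item[(c)] each $\eta\in S$ has two incomparable extensions in $S$, and has extensions in $S$ of lengths cofinal in $\delta_S$.
\end{enumerate}
\end{definition}

For each such $S$ we fix a map $e=e_S\colon{}^{\kappa>}\kappa\to S$ as follows. Let $\langle\delta_\ve:\ve<\kappa\rangle$ increase to $\delta_S$. Put $e(\emptyset)=\emptyset$ and take unions at limits. Let $\langle e(s\cat\langle\xi\rangle):\xi<\kappa\rangle$ list, without repetition, a maximal antichain among the proper extensions of $e(s)$ in $S$ of length $\ge\delta_{\lg(s)}$. There is such an antichain of size $\kappa$, since we can build a chain of length $\kappa$ which splits at every step.

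Then $s\tle t$ iff $e(s)\tle e(t)$. Every $\eta\in S$ lies below some $e(s)$: by maximality we can lengthen $s$ while keeping $e(s)$ comparable with $\eta$, until $e(s)$ is longer than $\eta$. For $x\in{}^\kappa\kappa$ let $e(x)=\bigcup_{\ve<\kappa}e(x\rest\ve)$. This is an injective map into the sequences of length $\delta_S$.

\begin{definition}
Let $T$ be an expanded tree and $c\colon[T]^{<\omega}\to\kappa$.

1) A \emph{row} is a $<^*$-increasing sequence $\bar z=\langle z_j:j<\gamma\rangle$, $\gamma<\kappa$, of nodes on one level. Its \emph{type over} $A\subseteq T$ consists of $\gamma$, the truth values of $\eta\tle z_j$ for $\eta\in A$, and the values $c(B\cup\{z_j:j\in a\})$ for finite $B\subseteq A$ and finite $a\subseteq\gamma$.

2) A \emph{$\kappa$-hull} is a $\kappa$-suitable $S\subseteq T$, closed under $\eta\mapsto\eta\cat\langle\ell\rangle$ for $\ell<2$, such that for each $A\in[S]^{<\kappa}$ every type over $A$ of a row in $T$ is the type of a row in $S$.

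3) An \emph{$m$-guide} for a $\kappa$-hull $S$ is a pair $(\eta_*,\Psi)$ satisfying (a)--(c) below. Here $\eta_*\in S$, and $\Psi$ is a set of triples $(B,\bar\nu,\xi)$ with $B\in[S]^{<\omega}$, $\bar\nu\in S^k$ for some $1\le k\le m$, and $\xi<\kappa$.
\begin{enumerate}
\item[(a)] $(\emptyset,\langle\eta_*\rangle,\xi_*)\in\Psi$ for some $\xi_*$.
\item[(b)] For each $B$ and each $\bar\nu$ with entries above $\eta_*$, there is $(B,\bar\nu',\xi)\in\Psi$ with $\bar\nu\tle\bar\nu'$.
\item[(c)] Every task has a solution. A \emph{task} is a pair $(\Psi_0,\bar\rho)$, where $\Psi_0\in[\Psi]^{<\kappa}$ and $\bar\rho$ is a sequence of length $<\kappa$ of members of $S$ above $\eta_*$. A \emph{solution} is a row $\bar z\tge\bar\rho$ in $S$ such that $c(B\cup\{z_j:j\in a\})=\xi$ whenever $(B,\bar\nu,\xi)\in\Psi_0$ and $\bar\nu\tle\bar\rho[a]$.
\end{enumerate}
\end{definition}

\begin{claim}\label{guide}
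If $\Pr_m(X)$ holds and $S$ is a $\kappa$-hull with $e_S[X]\subseteq T$, then $S$ has an $m$-guide.
\end{claim}

\begin{proof}
Let $x\prec y$ iff $e(x)<^*e(y)$. For $B\in[S]^{<\omega}$ and $1\le k\le m$ put
\[c_{B,k}(y_0,\dots,y_{k-1})=c(B\cup\{e(y_0),\dots,e(y_{k-1})\}).\]
Take $s_*,\Phi$ for these $\kappa$ functions, and let $\Psi=\{(B,e(\bar s),\xi):((B,k),\bar s,\xi)\in\Phi\}$. Choose $\eta_*\tge e(s_*)$ satisfying (a). Clause (b) follows from the properties of $e$.

Given a task, choose $t_j$ with $\rho_j\tle e(t_j)$, and apply \ref{pr}(c) to the triples corresponding to $\Psi_0$. The resulting row $\langle e(y_j):j<\gamma\rangle$ meets all the requirements of a solution, except that it lies outside $S$. Take a row in $S$ with the same type over the set of nodes mentioned in the task.
\end{proof}

\begin{claim}\label{end}
If $S$ has an $m$-guide, then every $\kappa$-small $T_1$ has an $m$-end-homogeneous embedding with range in $S$.
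\end{claim}

\begin{proof}
By induction on the level $\ve$ we choose sets $\Psi_\ve\in[\Psi]^{<\kappa}$, increasing with $\ve$, and nodes $\rho_\eta\tle h(\eta)$ of $S$ for $\eta\in T_1$ of length $\ve$. Start with $\rho_\emptyset=\eta_*$ and $\Psi_0=\{(\emptyset,\langle\eta_*\rangle,\xi_*)\}$. For limit $\ve$ let $\rho_\eta=\bigcup_{\zeta<\ve}h(\eta\rest\zeta)$ and $\Psi_\ve=\bigcup_{\zeta<\ve}\Psi_\zeta$.

For $\ve=\zeta+1$, begin with $\rho_{\eta\cat\langle\ell\rangle}=h(\eta)\cat\langle\ell\rangle$ and with $\Psi_\zeta$. Go through all pairs $(B,\bar\eta)$, where $B$ is a finite set of nodes of $T_1$ of length $\le\zeta$, and $\bar\eta$ is an injective non-empty tuple of at most $m$ nodes of length $\ve$, in any order. There are fewer than $\kappa$ such pairs. For each, use (b) to extend the nodes $\rho_{\eta_l}$ and to add to $\Psi_\ve$ a triple $(h[B],\bar\nu,\xi)$ with $\nu_l\tle\rho_{\eta_l}$ for all $l$. Take unions at limit steps.

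In all cases, list the $\rho_\eta$ according to $<^*$ on level $\ve$ of $T_1$. Let $h$ on this level be a solution of the resulting task with $\Psi_\ve$. Then $h$ is an embedding, and all singletons get colour $\xi_*$.

Now let $A$ be a configuration with top nodes $\eta_0<^*\dots<^*\eta_{k-1}$, $k\le m$, and let $\zeta$ be the highest level of $A^-\ne\emptyset$. As $A$ is closed under meets, the nodes $\eta_l\rest(\zeta+1)$ are distinct. So $c(h[A])$ is the value $\xi$ chosen at stage $\zeta+1$ for the pair $(A^-,\langle\eta_l\rest(\zeta+1):l<k\rangle)$. Since $\eta_l\rest\zeta\in A^-$, this pair is determined by $A^-$ and the similarity type of $A$.
\end{proof}

The next claim supplies the final pigeonhole step of the Erd\H os--Rado argument without another drop in height. Its tree of failed tasks is adapted from the one-dimensional theorem of Dobrinen and Shelah \cite[\S2]{DS}.

\begin{claim}\label{two}
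Assume $\theta=\theta^{<\theta}$, $\theta^+<\kappa$, and $\Pr_1(X)$ for some $X\subseteq{}^\theta\theta$ of size $\theta^+$. If $c$ takes values in $\theta$ and $S$ has a $2$-guide, then every $\theta^+$-small $T_1$ has an embedding into $S$ as in \ref{arrow}(1) with $n=2$.
\end{claim}

\begin{proof}
Let $X=\{y_\alpha:\alpha<\theta^+\}$, without repetition.

\step1 For every $d\colon\theta^+\to\theta$ there are $\xi<\theta$ and $s\in{}^{\theta>}\theta$ such that, for all $s'\tge s$, the set $W_{\xi,s'}=\{\alpha:d(\alpha)=\xi,\ s'\tle y_\alpha\}$ is unbounded.

[Why? Let $\alpha_0<\theta^+$ strictly bound all the sets $W_{\xi,s'}$ which are bounded. Colour $y_\alpha$ by $d(\alpha)$ for $\alpha\ge\alpha_0$, and give the earlier points distinct new colours. By $\Pr_1(X)$ some colour $\xi$ occurs above every extension of some $s$. This colour is not new, so each $W_{\xi,s'}$ with $s'\tge s$ has a member $\ge\alpha_0$.]

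\medskip
For each $\eta\in S$ above $\eta_*$, use (b) to choose $\eta^0\tge\eta\cat\langle0\rangle$ and $\eta^1\tge\eta\cat\langle1\rangle$ in $S$, and a set $\Psi^\eta$ of four triples from $\Psi$. These triples have first entry $\{\eta\}$, and their tuples lie below $\langle\eta^0\rangle$, $\langle\eta^1\rangle$, $\langle\eta^0,\eta^1\rangle$, $\langle\eta^1,\eta^0\rangle$ respectively. Let $d(\eta)\in{}^4\theta$ list their four colours. Call a task \emph{short} if it has at most $\theta$ triples and at most $\theta$ nodes.

\step2 There are $\eta_{**}\tge\eta_*$ in $S$ and $d_*\in{}^4\theta$ such that every short task with nodes above $\eta_{**}$ has a solution on which $d$ is constantly $d_*$.

[Why? Suppose not. Choose $\nu_s\in S$ for $s\in{}^{\theta>}\theta$, increasing and continuous in $s$, with $\nu_\emptyset=\eta_*$, as follows. For each $s$ and each $d_*$, pick a short task above $\nu_s$ which has no solution of constant value $d_*$. List the nodes of all these tasks as $\nu_{s\cat\langle\iota\rangle}$, $\iota<\theta$.

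Let $\Psi'$ consist of the triples of all the chosen tasks, so $|\Psi'|\le\theta$. Put $\rho_\alpha=\bigcup_{\iota<\theta}\nu_{y_\alpha\rest\iota}\in S$. Since $\theta^+<\kappa$, the task $(\Psi',\langle\rho_\alpha:\alpha<\theta^+\rangle)$ has a solution $\bar z$. Apply $(*)_1$ to $\alpha\mapsto d(z_\alpha)$, obtaining $d_*$ and $s$. The task chosen for $s$ and $d_*$ has some length $\gamma<\theta^+$. By unboundedness there is an increasing $\langle\alpha_j:j<\gamma\rangle$ such that $\rho_{\alpha_j}$ extends its $j$-th node and $d(z_{\alpha_j})=d_*$. Then $\langle z_{\alpha_j}:j<\gamma\rangle$ solves that task, a contradiction.]

\medskip
Now define $h$ level by level. Let $\rho_\emptyset=\eta_{**}$ and $\rho_{\eta\cat\langle\ell\rangle}=h(\eta)^\ell$, and at limit levels let $\rho_\eta=\bigcup_{\zeta<\lg(\eta)}h(\eta\rest\zeta)$. At each level use the triple $(\emptyset,\langle\eta_*\rangle,\xi_*)$ and the sets $\Psi^{h(\eta)}$ for all shorter $\eta$. The task is short, and we take a solution of constant value $d_*$.

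Singletons get colour $\xi_*$. A configuration with two levels consists of a node $\eta$ and either one node above it, or two nodes which split at $\eta$. These give four similarity types, and the colours of their images are the four entries of $d_*$.
\end{proof}

To iterate these claims we need subtrees of ${}^{\kappa^+>}2$ which are smaller than the whole tree.

\begin{claim}\label{rich}
Assume $\Pr_m(X)$, where $X\subseteq{}^\kappa\kappa$. Call a subtree $T$ of ${}^{\kappa^+>}2$ \emph{rich} if, for every expansion of $T$ and every $c\colon[T]^{<\omega}\to\kappa$, some $\kappa$-hull has an $m$-guide.

1) ${}^{\kappa^+>}2$ is rich.

2) If $|X|\le\kappa^{+k}$, where $1\le k<\omega$, then there is a rich tree of size $\le\kappa^{+k}$.
\end{claim}

\begin{proof}
Suppose $T$ is closed under successors, under unions of chains of size $<\kappa$, and under extending by zeros to any length $<\kappa^+$. Fix an expansion and $c$. For $A\in[T]^{<\kappa}$ choose $F(A)\in[T]^{\le\kappa}$ containing:
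\begin{itemize}
\item $\emptyset$, the immediate successors of the members of $A$, and $\bigcup A$ if $A$ is a chain;
\item an extension of each member of $A$ to length $\sup\{\lg(\eta)+1:\eta\in A\}$;
\item the nodes of one row of each type over $A$ which occurs in $T$.
\end{itemize}
There are at most $\kappa^{<\kappa}=\kappa$ such types. Every $F$-closed $S\subseteq T$ of size $\le\kappa$ is a $\kappa$-hull. By \ref{guide} it suffices to find one with $e_S[X]\subseteq T$.

1) Any $F$-closed set of size $\kappa$ will do, since $\delta_S<\kappa^+$.

2) Let $\nu=\kappa^{+k}$. Take a continuous increasing chain $\langle M_i:i<\nu\rangle$ of elementary submodels of $(H(\chi),\in)$ of size $\kappa^{+(k-1)}$, with $i\subseteq M_i\in M_{i+1}$ and $[M_i]^{<\kappa}\subseteq M_{i+1}$. Let $M_0$ contain $\kappa$, $X$, and the map $S\mapsto e_S$ on suitable subsets of ${}^{\kappa^+>}2$. Put $M=\bigcup_{i<\nu}M_i$ and $T=M\cap{}^{\kappa^+>}2$. Then $\nu\cup X\subseteq M$, and $T$ is a tree with the closure properties above.

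Given $F$, some $T\cap M_i$ with ${\rm cf}(i)=\kappa$ is $F$-closed, and this set belongs to $M$. Suppose $Z\in M$ is an $F$-closed subset of $T$ of size $\kappa^{+l}$, where $1\le l<k$. Write $Z$, inside $M$, as a continuous increasing union of $\kappa^{+l}$ smaller sets. All of these belong to $M$, and one of them is $F$-closed, because $(\kappa^{+(l-1)})^{<\kappa}=\kappa^{+(l-1)}$. After finitely many steps we reach an $F$-closed $S\in M$ of size $\kappa$. Then $e_S\in M$, so $e_S[X]\subseteq T$.
\end{proof}

\subsection{Adding Cohen subsets}\

The point of the following claim is that the canonical form is fixed for all the functions at once, although each homogeneous set serves fewer than $\kappa$ of them.

\begin{claim}\label{canon}
Let $\kappa=\kappa^{<\kappa}$ and $m\ge1$, and let $Y$ be a set of ordinals of order type $\nu=\beth_{m-1}(\kappa)^+$. Let $\mathcal F$ be a set of at most $\kappa$ functions with domain $[Y]^m$. We can assign to each $f\in\mathcal F$ a label $\ell_f$, a set $w_f\subseteq m$ and, if ${\rm ran}(f)\subseteq\kappa$, an ordinal $\xi_f$, so that the following holds. For every $\mathcal F_0\in[\mathcal F]^{<\kappa}$ there is $H\subseteq Y$ of order type $\kappa$ such that, for all $f,g\in\mathcal F_0$ and $u,v\in[H]^m$:
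\begin{enumerate}
\item[(a)] $f(u)=g(v)$ iff $\ell_f=\ell_g$ and $u[w_f]=v[w_g]$;
\item[(b)] if ${\rm ran}(f)\subseteq\kappa$, then $f(u)=\xi_f$.
\end{enumerate}
\end{claim}

\begin{proof}
We use induction on $m$, and may assume $Y=\nu$. Let $\mu=\kappa$ if $m=1$, and $\mu=\beth_{m-2}(\kappa)^+$ otherwise. Choose $N\prec(H(\chi),\in)$ of size $\beth_{m-1}(\kappa)$, closed under sequences of length $<\mu$, with $\mathcal F\cup\kappa\cup\{\nu\}\subseteq N$. Let $\delta=\sup(N\cap\nu)$, and put $f'(u)=f(u\cup\{\delta\})$ for $u\in[N\cap\nu]^{m-1}$.

\step1 For each $\mathcal E\in[\mathcal F]^{<\mu}$ there is $K\subseteq N\cap\nu$ of order type $\mu$ such that, for $f,g\in\mathcal E$, $\beta\in K$ and $u,v\in[K\cap\beta]^{m-1}$:
\begin{enumerate}
\item[(i)] if $f'(u)\in N$, then $f(u\cup\{\beta\})=f'(u)$;
\item[(ii)] $f(u\cup\{\beta\})=g(v\cup\{\beta\})$ iff $f'(u)=g'(v)$;
\item[(iii)] if $f'(u)\notin N$, then $f(u\cup\{\beta\})\notin\{g(b):b\in[K\cap\beta]^m\}$.
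\end{enumerate}

[Why? Choose the members of $K$ in increasing order. The requirements on the next member $\beta$ are described by a table of fewer than $\mu$ elements of $N$, and this table belongs to $N$. They are satisfied by $\delta$, hence by a member of $N$.]

\medskip
\emph{Case $m=1$.} Let $\ell_f=f(\{\delta\})$. Let $w_f=\emptyset$ if $\ell_f\in N$, and $w_f=\{0\}$ otherwise. If ${\rm ran}(f)\subseteq\kappa$, let $\xi_f=\ell_f$. Given $\mathcal F_0$, the set $K$ for $\mathcal E=\mathcal F_0$ satisfies (a) and (b), by (i)--(iii).

\medskip
\emph{Case $m>1$.} Take $K$ for $\mathcal E=\mathcal F$. Suppose $y=f(u\cup\{\beta\})$, where $f\in\mathcal F$, $\beta\in K$, $u\in[K\cap\beta]^{m-1}$ and $f'(u)\notin N$. Then put $\pi(y)=(\beta,f'(u))$. By (iii), $y$ determines $\beta$, and by (ii) it then determines $f'(u)$. For any other $y$ put $\pi(y)=(\nu,y)$. By (ii), $\pi$ is injective.

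Apply the induction hypothesis on $K$ to the following functions on $[K]^{m-1}$: the function $\max$, and, for each $f\in\mathcal F$, the function $f'$, the two coordinates of $\pi\circ f'$, and the indicator of ``$f'(u)\in N$''. Given $\mathcal F_0$, take $H$ for $\max$ and the functions derived from $\mathcal F_0$. Each indicator is constant on $[H]^{m-1}$, with a value independent of $\mathcal F_0$.

For $u\in[H]^m$ write $u^-=u\setminus\{\max u\}$ and $u^+=u\setminus\{\min u\}$. According to the value of the indicator, either
\[\pi(f(u))=\pi(f'(u^-))\ \text{ for all }u,\qquad\text{or}\qquad\pi(f(u))=(\max u^+,f'(u^-))\ \text{ for all }u.\]
So each coordinate of $\pi(f(u))$ is one of our new functions, evaluated at a fixed subtuple of $u$. The induction hypothesis therefore gives labels $\ell^0_f,\ell^1_f$ and sets $w^0_f,w^1_f\subseteq m$, independent of $\mathcal F_0$, such that on $H$
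\[f(u)=g(v)\iff\ell^\iota_f=\ell^\iota_g\text{ and }u[w^\iota_f]=v[w^\iota_g]\text{ for }\iota=0,1.\]
Let $w_f=w^0_f\cup w^1_f$. Let $\ell_f$ record $\ell_f^0$, $\ell_f^1$, and the positions of $w^0_f$ and $w^1_f$ inside $w_f$. This gives (a). If ${\rm ran}(f)\subseteq\kappa$, then $f(u)=f'(u^-)$ by (i), so $\xi_f=\xi_{f'}$ gives (b).
\end{proof}

\begin{majorclaim}\label{major}
If $\kappa=\kappa^{<\kappa}$, $1\le m<\omega$ and $\nu=\beth_{m-1}(\kappa)^+\le\lambda$, then $\Cohen(\kappa,\lambda)$ forces $\Pr_m(X)$, where $X=\{x_\alpha:\alpha<\nu\}$.
\end{majorclaim}

\begin{proof}
Fix names for $\prec$ and for the $c_i$, and a generic $G$. We may assume that all $k_i$ equal $m$. Indeed, add dummy variables at the end, and afterwards truncate the tuples in $\Phi$. To verify \ref{pr}(c) for truncated triples, append their deleted entries to $\bar t$.

A \emph{diagram} is a pair $(\bar t,d)$, where $\bar t$ is a sequence of $\gamma<\kappa$ nodes of ${}^{\kappa>}\kappa$, and $d$ is a subset of $\kappa\times[\gamma]^m\times\kappa$ of size $<\kappa$. It is \emph{realized} if some $\prec$-increasing $\bar y\tge\bar t$ in $X$ has $c_i(\bar y[a])=\xi$ for all $(i,a,\xi)\in d$.

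There are $\kappa$ diagrams, and all lie in $V$. By the $\kappa^+$-chain condition, the set of realized diagrams has a name using only the columns in some $Z\in[\lambda]^{\le\kappa}$. Let $V_1$ be the extension by these columns, and let $\bbQ$ be the forcing on the remaining columns. In $V_1$ we still have $\kappa=\kappa^{<\kappa}$ and $\nu=\beth_{m-1}(\kappa)^+$. Moreover:

\step1 If some condition of $\bbQ$ forces over $V_1$ that a diagram is realized, then it is realized in $V[G]$.

\medskip
From now on we work in $V_1$, where we shall construct $s_*$ and $\Phi$.

\step2 There are $Y\subseteq\nu\setminus Z$ of order type $\nu$ and conditions $q_\alpha\in\bbQ$ ($\alpha\in Y$) such that, for $\alpha<\beta$ in $Y$, every common extension of $q_\alpha,q_\beta$ forces $x_\alpha\prec x_\beta$. Also, column $\alpha$ of $q_\alpha$ is a node of ${}^{\kappa>}\kappa$.

[Why? Let $\dot Y$ name the set of $\alpha\in\nu\setminus Z$ such that $x_\alpha\prec x_\beta$ for all $\beta\in(\alpha,\nu)$. It is forced to be unbounded, since $\prec$ is a well ordering. Let $Y$ consist of the $\alpha$ which some condition forces into $\dot Y$, and choose such a condition $q_\alpha$.]

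\medskip
Choose $N\prec(H(\chi),\in)$ of size $\kappa$, closed under sequences of length $<\kappa$, including $\kappa$ and containing the objects chosen so far. Let $\mathcal F$ be the set of functions in $N$ with domain $[Y]^m$, and apply \ref{canon}. Let $\mathcal C\subseteq\mathcal F$ consist of the functions into $(\lambda\setminus Z)\times\kappa$.

Say that a statement holds \emph{for good $H$} if, for some $\mathcal F_0\in[\mathcal F]^{<\kappa}$, it holds for every $H$ satisfying \ref{canon} for $\mathcal F_0$. Any fewer than $\kappa$ such statements hold simultaneously for some $H$. Below, $u$ and $v$ range over $[H]^m$.

\step3
\begin{enumerate}
\item[(a)] If $f\in\mathcal F$ has at most $\kappa$ values, then for good $H$ it is constant on $[H]^m$, with a value independent of $H$.
\item[(b)] If $f\in\mathcal F$, then for good $H$, $f(u)\in H$ implies $f(u)\in u$.
\item[(c)] For $k<m$ and $\zeta<\kappa$ let $g_{k,\zeta}(u)=(u(k),\zeta)$. Then $w_{g_{k,\zeta}}=\{k\}$. The label of $g_{k,\zeta}$, call it $\ell^\zeta$, does not depend on $k$, and different $\zeta$ give different labels.
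\end{enumerate}

[Why? For (a), compose $f$ with an injection into $\kappa$ which lies in $N$. For (c), use \ref{canon}(a) and vary one element of $u$ at a time; also, there are $u,v$ with $u(k)=v(k')$. In the same way $w_{\min}=\{0\}$. For (b), write $f(u)=\min v$. Then $u[w_f]=\{\min v\}$.]

\medskip
A \emph{scheme} is a function $p\in N$ from $[Y]^m$ to $\bbQ$. Enumerate the conditions $p(u)$ inside $N$, and apply $(*)_3$(a) to the lengths and the values. We obtain $\iota_*<\kappa$, functions $f_\iota\in\mathcal C$ and ordinals $\xi_\iota<\kappa$ such that, for good $H$,
\[p(u)=\{(f_\iota(u),\xi_\iota):\iota<\iota_*\}.\]
Put $\hat p=\{(\ell_{f_\iota},w_{f_\iota},\xi_\iota):\iota<\iota_*\}$. From \ref{canon}(a) we get:

\step4
\begin{enumerate}
\item[(a)] If $f\in\mathcal C$ and $(\ell_f,w_f,\xi)\in\hat p$, then $p(u)(f(u))=\xi$ for good $H$. In particular, the first two entries of a triple in $\hat p$ determine the third.
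\item[(b)] For good $H$, if $p(u)$ and $p'(v)$ are incompatible, then there are $(\ell,w,\xi)\in\hat p$ and $(\ell,w',\xi')\in\hat p'$ with $u[w]=v[w']$ and $\xi\ne\xi'$.
\end{enumerate}

\medskip
A \emph{demand} is a pair $(\bar s,p)$, where $p$ is a scheme, $\bar s$ is an $m$-tuple of nodes, and for good $H$ column $u(k)$ of $p(u)$ equals $s_k$ for all $k<m$. A set $D$ of demands is \emph{coherent} if $\xi=\xi'$ whenever
\begin{itemize}
\item $(\bar s,p),(\bar s',p')\in D$, possibly equal,
\item $(\ell,w,\xi)\in\hat p$ and $(\ell,w',\xi')\in\hat p'$, and
\item $\bar s[w]$ and $\bar s'[w']$ have the same length and are comparable.
\end{itemize}

\step5 Let $p_*(u)=q_{u(0)}$. For some node $s_*$, the pair $(\langle s_*,\emptyset,\dots,\emptyset\rangle,p_*)$ is a demand, and it forms a coherent set by itself.

[Why? Column $u(0)$ is a constant $s_*$ by $(*)_3$(a). Suppose column $u(k)$ is non-empty for some $k>0$. Take $v$ with $v(0)=u(0)$ and $u(k)\notin v$. Then $p_*(v)=p_*(u)$ uses a column in $H\setminus v$, contrary to $(*)_3$(b). Finally, we choose the $f_\iota$ to depend on $u(0)$ only, so all $w_{f_\iota}\subseteq\{0\}$. Coherence then follows from $(*)_4$(a).]

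\step6 Let $D$ be coherent, $|D|<\kappa$, $i<\kappa$, and let $\bar s$ be an $m$-tuple of nodes. Then there are a demand $(\bar s^2,p)$ with $\bar s\tle\bar s^2$ and an ordinal $\xi_*$ such that $D\cup\{(\bar s^2,p)\}$ is coherent and, for good $H$,
\[p(u)\Vdash c_i(x_{u(0)},\dots,x_{u(m-1)})=\xi_*.\]

[Why? Choose $\bar s^1\tge\bar s$ whose entries are pairwise incomparable and longer than all nodes occurring in $D$. Let $R$ consist of:
\begin{enumerate}
\item[$\bullet_1$] the triples $(\ell,w,\xi)$, $w\subseteq m$, for which there are $(\bar s',p')\in D$ and $(\ell,w',\xi)\in\hat p'$ with $\bar s'[w']\tle\bar s^1[w]$;
\item[$\bullet_2$] the triples $(\ell^\zeta,\{k\},s^1_k(\zeta))$ for $k<m$ and $\zeta<\lg(s^1_k)$.
\end{enumerate}
Then $|R|<\kappa$. We check that in $R$ the pair $(\ell,w)$ determines $\xi$. Within $\bullet_1$ this is the coherence of $D$, and within $\bullet_2$ it is $(*)_3$(c). Suppose $(\ell^\zeta,\{k\},\xi)$ comes from $(\ell^\zeta,\{k'\},\xi)\in\hat p'$ as in $\bullet_1$. Then $s'_{k'}(\zeta)=\xi$, by $(*)_4$(a) for $g_{k',\zeta}$. Since $s'_{k'}\tle s^1_k$, also $s^1_k(\zeta)=\xi$.

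For each $(\ell,w,\xi)\in R$ choose, if there is one, an $f\in\mathcal C$ with $(\ell_f,w_f)=(\ell,w)$. In case $\bullet_2$ choose $g_{k,\zeta}$. Let $r(u)$ be the set of the resulting pairs $(f(u),\xi)$. The map $r$ belongs to $N$ by closure. For good $H$, distinct chosen functions have distinct values at $u$, so $r(u)$ is a condition.

In $N$ choose a scheme $p$ such that, whenever $r(u)$ is a condition, $p(u)$ extends it, decides the value of $c_i$ in question, and has a node in each column $u(k)$. By $(*)_3$(a), for good $H$ these nodes form a fixed tuple $\bar s^2\tge\bar s^1$, and the value is a fixed $\xi_*$.

It remains to check coherence. If $\bar s^2[w]$ and $\bar s^2[w']$ are comparable, then $w=w'$, so the new demand coheres with itself. Next let $(\ell,w,\xi)\in\hat p$, $(\bar s',p')\in D$ and $(\ell,w',\xi')\in\hat p'$, with $\bar s^2[w]$ comparable to $\bar s'[w']$. By the choice of lengths, $\bar s'[w']\tle\bar s^1[w]$, so $(\ell,w,\xi')\in R$. The pair $(\ell,w)$ does come from a function in $\mathcal C$, so some $f$ was chosen for it. For good $H$ we have $\xi'=r(u)(f(u))=p(u)(f(u))=\xi$, by $(*)_4$(a).]

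\medskip
Start with the demand from $(*)_5$. In $\kappa$ steps apply $(*)_6$ to every pair $(i,\bar s)$ with the entries of $\bar s$ above $s_*$, taking unions at limits. Let $\Phi$ be the set of the resulting triples $(i,\bar s^2,\xi_*)$. Clauses (a) and (b) of \ref{pr} hold.

\step7 Clause (c) of \ref{pr} holds in $V[G]$.

[Why? Let $\Phi_0$ and $\bar t=\langle t_j:j<\gamma\rangle$ be given; they lie in $V_1$. Put $t_j=\emptyset$ for $\gamma\le j<\gamma+m$. Let $D_0$ consist of the initial demand and one demand producing each member of $\Phi_0$. Choose $H$ good for all the statements above concerning $D_0$. Let $p^+$ be the union of:
\begin{itemize}
\item the conditions $p(H[a])$, where $(\bar s,p)\in D_0$, $a\in[\gamma+m]^m$ and $\bar s\tle\bar t[a]$;
\item the condition whose column $H(j)$ is $t_j$ for each $j<\gamma$.
\end{itemize}
Two conditions of the first kind are compatible by $(*)_4$(b) and coherence. Indeed, $a[w]=a'[w']$ implies that $\bar s[w]$ and $\bar s'[w']$ lie below the same tuple. Each is also compatible with the last condition: its column $H(a(k))$ is $s_k\tle t_{a(k)}$, and by $(*)_3$(b) it uses no other column in $H$. So $p^+\in\bbQ$.

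Thanks to the initial demand, $p^+$ extends $q_{H(j)}$ for each $j<\gamma$. Hence it forces that $\langle x_{H(j)}:j<\gamma\rangle$ is $\prec$-increasing, extends $\langle t_j:j<\gamma\rangle$, and has the colours prescribed by $\Phi_0$. By $(*)_1$ this diagram is realized in $V[G]$.]
\end{proof}

\begin{conclusion}\label{local}
Let $\kappa=\kappa^{<\kappa}$ and $1\le m<\omega$.

1) If $\lambda\ge\beth_{m-1}(\kappa)^+$, then $\Cohen(\kappa,\lambda)$ forces $\kappa^+\tto(\kappa)^{\eend(1,m)}_\kappa$.

2) If GCH holds and $m\ge2$, then $\Cohen(\kappa,\lambda)$ forces this relation iff $\lambda\ge\kappa^{+m}$.
\end{conclusion}

\begin{proof}
1) Combine \ref{major}, \ref{rich}(1) and \ref{end}.

2) If $\lambda<\kappa^{+m}$, then in the extension $|{}^{\kappa^+>}2|=2^\kappa<\kappa^{+m}$. Apply \ref{lower} with $T_1$ an expansion of ${}^{\omega>}2$.
\end{proof}

\subsection{The global model}\

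Assume GCH in $V$. We define an iteration $\bbP$ along the ordinals with Easton support, and write $\bbP_\theta$ for the part before stage $\theta$.

Let $\nu$ be $\aleph_0$ or a limit cardinal. Put $\theta_0=\nu$ if $\nu$ is regular and not weakly compact in $V$, and $\theta_0=\nu^+$ otherwise. At stage $\theta_0$ the generic chooses a number $k<\omega$; that is, we take a lottery sum, as in \cite{Ha}. Let
\[\theta_{j+1}=\theta_j^{+(2^j+k+1)}\qquad(j<\omega),\]
and at stage $\theta_j$ force with $\Cohen(\theta_j,\theta_{j+1})$ as computed at that stage. Call the cardinals $\theta_j$, for all $\nu$, \emph{active}. All other stages are trivial. Let $G$ be generic.

\begin{claim}\label{model}
In $V[G]$:

1) Cofinalities are preserved, and for infinite $\mu$, $2^\mu$ is the least active cardinal above $\mu$.

2) If $\theta=\theta_j$ is active and $1\le m\le2^j+k$, then $\Pr_m(X)$ holds for some $X\subseteq{}^\theta\theta$ of size $\theta^{+m}<2^\theta$.

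3) Let $\kappa$ be weakly compact in $V$. Suppose $A\subseteq V_\kappa$, $\varphi$ is a $\Pi^1_1$ sentence true in $(V_\kappa,\in,A)$, $C\subseteq\kappa$ is a club, and $1\le m<\omega$. Then there is an inaccessible $\alpha\in C$ such that $\Pr_m({}^\alpha\alpha)$ holds and $(V_\alpha,\in,A\cap V_\alpha)\models\varphi$. In particular $\kappa$ is weakly compact.

4) Every measurable cardinal of $V$ is measurable.
\end{claim}

\begin{proof}
1) This is the usual analysis of an Easton iteration over GCH. Work below a condition deciding the relevant $k$. For active $\theta$, the forcing $\bbP_\theta$ has a dense set of size $\le\theta$, and it forces $\theta=\theta^{<\theta}$ and GCH from $\theta$ upward. Further, $\bbP_{\theta_j+1}$ has the $\theta_j^+$-chain condition, and the rest of the iteration is $(<\theta_{j+1})$-closed. If $\nu$ is weakly compact, then $\bbP_\nu$ has the $\nu$-chain condition and the rest is $(<\nu^+)$-closed.

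So for each regular $\mu$ the iteration factors into a $\mu^+$-c.c.\ part and a $(<\mu^+)$-closed part, and cofinalities are preserved. Counting names gives the values of $2^\mu$. At a singular limit cardinal $\nu$, sequences of length ${\rm cf}(\nu)$ are added by a part of size $<\nu$, whence $2^\nu=\nu^{{\rm cf}(\nu)}=\nu^+$.

2) In $V[G_\theta]$ we have $\beth_{m-1}(\theta)^+=\theta^{+m}$, so \ref{major} gives $X$ at stage $\theta$. Later stages add no sequences of length $\theta^{+m}<\theta_{j+1}$. Hence they add no new instances of \ref{pr} for $X$.

3) By coding $C$ into $A$, and its unboundedness into $\varphi$, we may ignore $C$. No subsets of $\kappa$ are added after $\bbP_\kappa$, so let $p\in\bbP_\kappa$ force $\varphi$ for a name $\dot A\subseteq V_\kappa$.

For Mahlo $\alpha\le\kappa$, the forcing $\bbP_\alpha\subseteq V_\alpha$ has the $\alpha$-chain condition. The members of $V_\alpha^{V[G_\alpha]}$ have names in $V_\alpha$, and its subsets have names included in $V_\alpha$. We may therefore choose $\dot A$ and a club $C_0$ so that $\dot A\cap V_\alpha$ is a $\bbP_\alpha$-name for $A\cap V_\alpha$ whenever $\alpha\in C_0$ is Mahlo. Moreover, the statement that $p$ forces $\varphi$ for $\dot A\cap V_\alpha$ is expressed over $(V_\alpha,\in,\bbP_\alpha,\dot A\cap V_\alpha,p)$ by a $\Pi^1_1$ sentence $\psi$ independent of $\alpha$.

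In $V$, let $\alpha$ be the least Mahlo limit point of $C_0$ with $p\in V_\alpha$ at which $\psi$ holds. By indescribability $\alpha<\kappa$. Also $\alpha$ is not weakly compact, since otherwise the same properties would reflect below $\alpha$. Thus $\alpha$ is active, and we can extend $p$ to choose $k=m$ at stage $\alpha$. By (2), this extension forces $\Pr_m({}^\alpha\alpha)$.

It also forces that $\varphi$ holds at $\alpha$ in $V[G_\alpha]$. This persists to $V[G]$, because the remaining forcing is $(<\alpha)$-closed and $|V_\alpha|=\alpha$. Indeed, a name for a counterexample, together with its Skolem functions, could be decided along a descending sequence of length $\alpha$, producing a counterexample in $V[G_\alpha]$. By density we are done.

4) Let $j\colon V\to M$ be the ultrapower by a normal measure on $\kappa$. Then $M[G_\kappa]$ is closed under $\kappa$-sequences in $V[G_\kappa]$. As $\kappa$ is weakly compact in $M$, stage $\kappa$ of $j(\bbP_\kappa)$ is trivial, and $j(\bbP_\kappa)/G_\kappa$ is $(<\kappa^+)$-closed. This quotient has $|j(\kappa)|=\kappa^+$ maximal antichains in $M[G_\kappa]$. So in $V[G_\kappa]$ we can build a filter meeting all of them, and lift $j$. The later stages add no $\kappa$-sequences, so the resulting measure remains a measure.
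\end{proof}

We recall the product version from \cite{DH}. A tree $T\subseteq{}^{\kappa>}\kappa$ is \emph{regular} if its levels have size $<\kappa$, each node has incomparable extensions, and all maximal branches have length $\kappa$. $\HL(d,\sigma,\kappa)$ says that every $\sigma$-colouring of the level product of $d$ regular trees is constant on the product of some strong subtrees along their common set of splitting levels.

For inaccessible $\kappa$ and $\sigma<\kappa$, it is shown in \cite[\S3]{DH} that $\HL(d,\sigma,\kappa)$ follows from this statement. For all such trees $T_l$ ($l<d$) and every such colouring, there are nodes $\eta_l\in T_l$ on a common level, and sets $Z_l\subseteq T_l$ on a common higher level, such that each immediate successor of $\eta_l$ has an extension in $Z_l$, and $\prod_{l<d}Z_l$ is monochromatic.

\begin{conclusion}\label{global}
If $V$ satisfies GCH, then in $V[G]$:
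\begin{enumerate}
\item[(a)] all cofinalities, weakly compact cardinals and measurable cardinals of $V$ are preserved, and $2^\mu<\mu^{+\omega}$ for every infinite $\mu$;
\item[(b)] if $\theta=\theta^{<\theta}$ is not weakly compact and $2\le n<\omega$, then for every cardinal $\lambda$,
\[\lambda\tto(\theta^+)^n_\theta\iff\lambda\to(\theta^+)^n_\theta\iff\lambda>\beth_{n-1}(\theta);\]
\item[(c)] if $\kappa$ is weakly compact in $V$ and $\sigma<\kappa$, then
\[\kappa\tto(\kappa)^{\eend(1,m)}_\sigma,\qquad\kappa\tto(\kappa)^n_\sigma,\qquad\HL(d,\sigma,\kappa)\]
hold for all positive integers $m,n,d$.
\end{enumerate}
\end{conclusion}

\begin{proof}
(a) See \ref{model}.

(b) By \ref{easy}(1) and \ref{facts}(1), it suffices to prove the tree relation for $\lambda>\beth_{n-1}(\theta)$. By \ref{model}(1),(3), the cardinal $\theta$ is active, say $\theta=\theta_j$. So $\mu_l=\beth_l(\theta)$ equals $\theta_{j+l}$. For $1\le l<n$, \ref{model}(2) and \ref{rich}(2) give a subtree $T^l$ of ${}^{\mu_l^+>}2$ which has size $<\mu_{l+1}$ and is rich for $m=2^l$. Given an expansion of ${}^{\lambda>}2$, give each $T^l$ the induced ordering. Note that $T^l$ is $\mu_{l+1}$-small.

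Let $T_1$ be $\theta^+$-small. By \ref{model}(2), Claim \ref{two} applies with $\kappa=\mu_1$, so $T^1\to(T_1)^{[2]}_\theta$. By \ref{end},
\[T^{l+1}\to(T^l)^{\eend(1,2^{l+1})}_\theta\qquad(1\le l<n-1).\]
Now \ref{step} yields $T^{n-1}\to(T_1)^{[n]}_\theta$.

(c) We may assume that $\sigma$ is infinite. Let $T_2$ expand ${}^{\kappa>}2$, let $T_1$ be $\kappa$-small, and let $c\colon[T_2]^{<\omega}\to\sigma$. Suppose there is no $m$-end-homogeneous embedding. This is a $\Pi^1_1$ statement about $V_\kappa$ with predicates for $T_1,T_2,c$.

For $\beta<\kappa$, rows of length $<\beta$ have fewer than $\kappa$ types over ${}^{\beta>}2$. So there is a club of $\alpha\in(\sigma,\kappa)$ such that, for all $\beta<\alpha$, each of these types occurs in ${}^{\alpha>}2$. By \ref{model}(3), choose an inaccessible $\alpha$ in this club such that $\Pr_m({}^\alpha\alpha)$ holds and the statement reflects to $\alpha$.

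Then $S={}^{\alpha>}2$ is an $\alpha$-hull for $T_2$ and $c$, and $e_S$ maps ${}^\alpha\alpha$ into level $\alpha$ of $T_2$. The tree $T_1\cap{}^{\alpha>}2$ is $\alpha$-small. By \ref{guide} and \ref{end}, it has an $m$-end-homogeneous embedding into ${}^{\alpha>}2$. This contradicts the reflected statement, so $\kappa\tto(\kappa)^{\eend(1,m)}_\sigma$.

This relation implies $\kappa\tto(\kappa)^1_\sigma$. Since $T_2$ is itself $\kappa$-small, \ref{step} gives $\kappa\tto(\kappa)^n_\sigma$ by induction on $n$.

Finally, let $T_l$ ($l<d$) be regular trees, and let $c$ colour their level product. By \ref{model}(3) there is an inaccessible $\alpha>\sigma$ with $\Pr_d({}^\alpha\alpha)$ such that each $S_l=\{\eta\in T_l:\lg(\eta)<\alpha\}$ is $\alpha$-suitable and has levels of size $<\alpha$. Put $e_l=e_{S_l}$; it maps ${}^\alpha\alpha$ into level $\alpha$ of $T_l$. Apply \ref{pr} to the colouring $\bar y\mapsto c(e_0(y_0),\dots,e_{d-1}(y_{d-1}))$, and take one triple $(0,\bar s,\xi)\in\Phi$.

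Extend the $e_l(s_l)$ to nodes $\eta_l\in S_l$ of a common length. For each immediate successor of $\eta_l$ choose $t\tge s_l$ with $e_l(t)$ above that successor. List these nodes $t$ with those for $l=0$ first, then those for $l=1$, and so on. Then \ref{pr}(c) provides sets $Z_l$ on level $\alpha$ as required, with $c$ constantly $\xi$ on their product.
\end{proof}

\begin{conclusion}\label{strength}
1) The existence of an uncountable $\kappa$ with $\kappa\tto(\kappa)^n_\sigma$ for all $n<\omega$ and $\sigma<\kappa$ is equiconsistent with a weakly compact cardinal.

2) The existence of a measurable $\kappa$ with $\HL(d,\sigma,\kappa)$ for all $d<\omega$ and $\sigma<\kappa$ is equiconsistent with a measurable cardinal.
\end{conclusion}

\begin{proof}
Apply \ref{global} over $L$ for (1), and over $L[U]$ for (2). The converse in (1) follows from \ref{easy}(1) and \ref{facts}(3), and in (2) it is trivial.
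\end{proof}

\begin{discussion}
1) Clause (b) of \ref{global} gives the partition relations of \cite[1.16]{Sh} at every infinite $\theta$. Apply it to $2^\theta$, which is active. Then the height $\beth_n(\theta)^+<\theta^{+\omega}$ suffices for all expansions of ${}^{\theta>}2$, with $2^\theta$ colours and $n$ levels.

2) Clause (b) of \ref{global} is independent of ZFC. Under GCH we have $\theta^{+3}\to(\theta^+)^3_\theta$, whereas $\theta^{+3}\tto(\theta^+)^3_\theta$ fails by \ref{lower}.

3) The optimality in \ref{local}(2) is for $\kappa$ colours. With fewer colours there is no such lower bound in general: the cardinals $\kappa$ in \ref{global}(c) satisfy $2^\kappa=\kappa^+$.

4) We do not know whether GCH is consistent with the statement that for all $\kappa,\sigma,n$ some $\lambda$ satisfies $\lambda\tto(\kappa)^n_\sigma$.
\end{discussion}

\end{document}
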